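\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt,topsep=4pt}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\Up}{\mathord\Uparrow}
\newcommand{\id}{\operatorname{id}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
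\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\uf}{\mathfrak u}

\title{Self function spaces, Isbell topologies, and compact semilattices in Domain Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies what a function space reveals about its target. First, by combining finite palettes with maps capped at principal ideals, we prove that a Lawson-compact domain $D$ is an FS-domain as soon as $[D\to D]$ is continuous. It follows that a pointed dcpo has a continuous self function space if and only if it is an FS-domain or an L-domain, and that this function space is a countably based domain exactly for the countably based FS-domains. This is the continuous form of Smyth's theorem; Jung's classification yields it only under an extra hypothesis on the second-order function space. Second, we solve the Isbell--Scott problem of Lawson and Mislove for all dcpos $P$ whose Scott topology is locally compact and sober: the two topologies agree on $[X\to P]$ for every core compact $X$ if and only if $P$ is bounded complete and meet-continuous. Such a dcpo need not be continuous. Finally, we show that the complete lattices of this kind form a Cartesian closed category. Hence continuity cannot be weakened to local compactness in the first result, even if local compactness is assumed at all finite types.
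\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Domain theory interprets a data type as an ordered set of pieces of information, and a program as a map that respects limits of such pieces. For higher-order programs, the maps must again form a data type. The function space $[D\to E]$ of two dcpos is always a dcpo, but it may fail to be continuous when $D$ and $E$ are. Much of the structure theory of domains has grown out of this failure \cite{AJ,CLD}.

The Lawson topology is the usual means of extracting finite data from a function space. Luan and Li \cite{LL} recently developed two devices for this purpose. They use Lawson-compactness to replace all covers of an open set by a finite stock of buffered refinements, called a \emph{palette} \cite[Section~3]{LL}. They also test the way-below relation of a function space against two-valued maps into a domain with a greatest element \cite[Section~5.3]{LL}; see also \cite{Luan}. We carry the second device over to a problem not treated there, in which the target has no greatest element, and we borrow the name palette for the finite covers that arise.

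\medskip
\noindent\textbf{1.1 Smyth's theorem for continuous domains.} Confirming a conjecture of Plotkin, Smyth \cite{Smyth} proved that a pointed dcpo $D$ is bifinite whenever $D$ and $[D\to D]$ are countably based algebraic domains. Jung \cite{Jung88} showed that, without countability, $D$ is bifinite or an L-domain. These theorems concern one domain and one function space.

For continuous domains, Jung \cite{Jung90} proved that every Cartesian closed full subcategory of pointed domains consists of FS-domains or of L-domains. His argument has two steps \cite[Section~4.3.1]{AJ}. If $[D\to D]$ is continuous, then $D$ is Lawson-compact or an L-domain. If $D$ \emph{and} $[D\to D]$ are Lawson-compact domains, then $D$ is an FS-domain. To make $[D\to D]$ Lawson-compact, one applies the first step to $[D\to D]$, and this requires $[[D\to D]\to[D\to D]]$ to be continuous. So the argument classifies categories, but leaves the following problem about a single domain, to which we know no answer in the literature.
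\begin{quote}\itshape
Let $D$ be a Lawson-compact domain such that $[D\to D]$ is continuous. Must $D$ be an FS-domain?
\end{quote}
The conclusion cannot be strengthened to ``RB-domain'', by the example of Chen, Kou and Lyu \cite{CKL}. Moreover, a function space between Lawson-compact domains can be continuous without being an FS-domain \cite{SHXZ}. The recent function-space characterizations of RB-domains \cite{LL,HLZZ} quantify over whole classes of targets, whereas here $D$ is the only target available.

The answer is affirmative (Theorem~\ref{thm:compact}), and it leads to our main result.

\begin{mainthm}
For a pointed dcpo $D$, the following are equivalent:
\begin{enumerate}
\item $[D\to D]$ is continuous;
\item $D$ is an FS-domain or an L-domain;
\item $D$ lies in a Cartesian closed full subcategory of pointed domains.
\end{enumerate}
Moreover, $[D\to D]$ is a countably based domain if and only if $D$ is a countably based FS-domain.
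\end{mainthm}

The two-valued test needs a greatest element, and adjoining one to $D$ changes the function space. We use a value $h(x)$ as a local greatest element instead. Capping a map $h$ at $h(x)$ gives a map whose approximants can be tested. By compactness these approximants lie below $h$ on a closed neighborhood of $\dn x$, where they can be glued to $h$. This produces a finite palette for every approximant of $h$. Retracting onto a principal ideal and modifying a map on a closed set are standard operations; see \cite{Jung88,HLZZ}.

\medskip
\noindent\textbf{1.2 The Isbell--Scott problem of Lawson and Mislove.} The palettes just described also show that the Isbell and Scott topologies agree on a continuous function space with a stably compact source. The general comparison of these topologies is Problem~532 of Lawson and Mislove in \emph{Open Problems in Topology} \cite{LM}. In our words, it reads:
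\begin{quote}\itshape
Let $X$ be core compact and let $P$ be a dcpo with its Scott topology. Which conditions on $P$ make the Isbell and Scott topologies on $[X\to P]$ agree?
\end{quote}
Liu and Liang \cite{LiuLiang} proved that, for a continuous L-domain $P$, they agree for all such $X$ exactly when $P$ is bounded complete. Xi and Yang \cite{XiYang} obtained further coincidence theorems for function spaces of domains. We solve the problem without assuming that $P$ is continuous.

\begin{mainthm}
Let $P$ be a dcpo whose Scott space is locally compact and sober. The Isbell and Scott topologies on $[X\to P]$ agree for every core compact $X$ if and only if $P$ is bounded complete and meet-continuous.
\end{mainthm}

This covers all continuous and all quasicontinuous domains. It also shows that continuity is not necessary: the web space $Z$ of \cite[Section~4]{LL}, a version of Lawson's semilattice without small semilattices \cite[Section~VI-4]{CLD}, satisfies the conditions. The proof of sufficiency joins finite refinements to the method of iterated meets from Lawson's theory of compact semilattices \cite[Chapter~VI]{CLD}.

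We do not settle the problem for dcpos outside this class. For them we prove that meet-continuity is always necessary, and that bounded completeness is necessary under sobriety. The two conditions are not sufficient for arbitrary dcpos: He, Li, Zhou and Zhou \cite[Section~3]{HLZZ} observe that the topologies differ when $X$ is a two-point discrete space and $P$ is the Boolean algebra of regular open subsets of $\mathbb R$.

\medskip
\noindent\textbf{1.3 Cartesian closed categories beyond domains.} Jia, Jung, Kou, Li and Zhao \cite{JJKLZ} showed that every Cartesian closed full subcategory of quasicontinuous domains consists of domains. Jia, Jung and Li \cite{JJL19} extended the first step of Jung's argument to locally compact sober dcpos. It is natural to ask whether Cartesian closedness forces continuity in this larger class too. It does not. The meet-continuous complete lattices with locally compact sober Scott topology form a Cartesian closed category that contains $Z$ (Theorem~\ref{thm:ccc}).

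\medskip
Section~2 fixes notation and lists the results we quote. Section~3 constructs palettes for way-below pairs and proves the main theorem. Section~4 treats the Isbell--Scott problem, and Section~5 constructs the Cartesian closed category.

\section{Preliminaries}

Our general references are \cite{AJ,CLD,Gou}. Dcpos and directed sets are nonempty. A dcpo carries its Scott topology, and $\Sigma P$ denotes the resulting space. A \emph{domain} is a continuous dcpo; in a domain the sets $\Up a=\{x:a\ll x\}$ are open. A dcpo is \emph{pointed} if it has a least element. It is \emph{bounded complete} if every nonempty subset has an infimum; in particular it is then pointed. An \emph{L-domain} is a pointed domain whose principal ideals are complete lattices.

A continuous self-map $g$ of a dcpo $D$ is \emph{finitely separated} if there is a finite $M\subseteq D$ such that each $x$ satisfies $g(x)\le m\le x$ for some $m\in M$. If $\id_D$ is the supremum of a directed set of such maps, then $D$ is an \emph{FS-domain}. No least element is required.

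A dcpo is \emph{meet-continuous} if $p$ lies in the closure of $\dn p\cap\dn E$ whenever $E$ is directed and $p\le\sup E$. When binary meets exist, this says that the meet operation is Scott-continuous \cite[Section~III-2]{CLD}.

\begin{theorem}[Jung]\label{thm:jung}
\leavevmode
\begin{enumerate}
\item If $D$ is a pointed domain and $[D\to D]$ is continuous, then $D$ is Lawson-compact or an L-domain \textup{\cite[Lemma~4.3.1]{AJ}}.
\item The classes of FS-domains, of pointed countably based FS-domains, and of L-domains are closed under finite products and function spaces \textup{\cite[Chapter~4]{AJ}, \cite[Section~II-2]{CLD}}.
\end{enumerate}
\end{theorem}

We also quote the following facts.

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item A pointed domain is Lawson-compact if, whenever $a_1\ll b_1$ and $a_2\ll b_2$, some finite set $F$ satisfies $\up b_1\cap\up b_2\subseteq\up F\subseteq\up a_1\cap\up a_2$ \textup{\cite[Section~III-5]{CLD}}.
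\item If $\Sigma P$ is core compact, then $\Sigma(P\times Q)=\Sigma P\times\Sigma Q$ for every dcpo $Q$. If, in addition, $P$ is a complete lattice, then $\Sigma P$ is sober \textup{\cite[Section~II-4]{CLD}}.
\item If $\Sigma P$ is sober and $\up p\cap\up q$ is compact for all $p,q$, then the intersection of any two compact saturated subsets of $P$ is compact \textup{\cite{JJL16}}.
\end{enumerate}
\end{lemma}

Spaces are ordered by specialization. A space is \emph{stably compact} if it is sober, compact and locally compact, and the intersection of any two compact saturated sets is compact. Its \emph{patch topology} is generated by the open sets and the complements of the compact saturated sets. The patch topology is compact Hausdorff and makes the order closed. The compact saturated sets are exactly the patch-closed upper sets, and patch-closed subspaces are stably compact. A domain is Lawson-compact exactly when its Scott space is stably compact. For all this see \cite[Chapter~9]{Gou}. Words such as ``open'' and ``closed'' refer to the original topology unless the patch topology is named.

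For a point $x$ of a stably compact space $X$, let $\cA(x)$ be the family of closed sets $A$ such that $X\setminus A$ is contained in a compact saturated set not containing $x$.

\begin{lemma}\label{lem:A}
The family $\cA(x)$ contains $X$ and is closed under finite intersections. Its members are patch-closed patch neighborhoods of $x$, and $\bigcap\cA(x)=\dn x$.
\end{lemma}
\begin{proof}
Finite unions of compact saturated sets are compact saturated, which gives the first assertion. If $X\setminus A\subseteq Q$ with $Q$ compact saturated and $x\notin Q$, then $x\in X\setminus Q\subseteq A$. So $A$ is a patch neighborhood of $x$. Being closed, it is patch-closed and contains $\dn x$. If $y\nleq x$, choose a compact saturated neighborhood $Q$ of $y$ inside the open set $X\setminus\dn x$. Then $X\setminus\intr Q$ belongs to $\cA(x)$ and omits $y$.
\end{proof}

Let $X$ be a space and let $Y$ be a dcpo or a sober space. The continuous maps form a dcpo $[X\to Y]$, with pointwise order and pointwise directed suprema. The \emph{Isbell topology} on it is generated by the sets $\{f:f^{-1}(O)\in\cH\}$, where $O\subseteq Y$ is open and $\cH$ is Scott-open in the lattice $\OO(X)$ of open sets. Every Isbell-open set is Scott-open, because $f\mapsto f^{-1}(O)$ is Scott-continuous. For compact $K\subseteq X$ and open $O\subseteq Y$, the set
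\[
 \langle K,O\rangle=\{f\in[X\to Y]:f(K)\subseteq O\}
\]
is Isbell-open. These sets generate the Isbell topology when $X$ is locally compact.

A space $X$ is \emph{core compact} if $\OO(X)$ is continuous; its sobrification is then locally compact \cite[Section~V-5]{CLD}. If $Y$ is sober, replacing $X$ by its sobrification changes neither the dcpo $[X\to Y]$ nor its Isbell topology.

\section{Lawson-compact domains with continuous self function spaces are FS-domains}

We first describe the way-below relation of a continuous function space by finite data. The classification is then the case of the identity map.

\subsection{Caps and finite palettes}

In this subsection $X$ is a stably compact space, $L$ is a domain, and $[X\to L]$ is assumed to be continuous. Fix $h\in[X\to L]$.

\begin{definition}
Let $g\in[X\to L]$. We say that $g$ is \emph{separated from $h$ at $z\in X$} if there are $b\in L$ and a patch neighborhood $N$ of $z$ such that $g(y)\le b\ll h(y)$ for all $y\in N$. A \emph{palette for $(g,h)$} is a finite family of pairs $(K_i,b_i)$, where the $K_i$ are compact sets covering $X$ and $b_i\in L$, such that
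\[
 g(y)\le b_i\ll h(y)\qquad(y\in K_i).
\]
\end{definition}

For $x\in X$, define the \emph{cap of $h$ at $x$} by
\[
 h_x(y)=\begin{cases}h(y),&h(y)\le h(x),\\ h(x),&\text{otherwise}.\end{cases}
\]
It is continuous. Indeed, for open $O\subseteq L$ the set $h_x^{-1}(O)$ is empty if $h(x)\notin O$, and equals $h^{-1}(O\cup(L\setminus\dn h(x)))$ otherwise. The cap agrees with $h$ on $\dn x$, and all its values lie below $h(x)$. In general it is incomparable with $h$.

\begin{lemma}\label{lem:cap}
If $u\ll h_x$ in $[X\to L]$, then $u$ is separated from $h$ at every $z\le x$. Moreover, there is $A\in\cA(x)$ such that $u\le h$ on $A$.
\end{lemma}
\begin{proof}
Fix $z\le x$. For $B\in\cA(z)$ and $b\ll h(z)$, put
\[
 \theta_{B,b}(y)=\begin{cases}b,&y\in B,\\ h(x),&y\notin B.\end{cases}
\]
This map is continuous, since $B$ is closed and $b\le h(x)$. It increases when $B$ shrinks and $b$ grows, so these maps form a directed family. By Lemma~\ref{lem:A}, their supremum has value $h(z)$ on $\dn z$ and value $h(x)$ elsewhere. Hence the supremum lies above $h_x$, and $u\le\theta_{B,b}$ for some $B$ and $b$. The set $B\cap h^{-1}(\Up b)$ is a patch neighborhood of $z$, and $u(y)\le b\ll h(y)$ for each of its points $y$. This proves the first assertion.

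Let $W$ be the set of points at which $u$ is separated from $h$. It is patch-open, it contains $\dn x$, and $u\le h$ on $W$. The sets $A\setminus W$, for $A\in\cA(x)$, form a filtered family of patch-closed sets with empty intersection. By patch compactness, one of them is empty.
\end{proof}

Call a pair $(u,A)$ \emph{admissible at $x$} if $u\ll h_x$, $A\in\cA(x)$, and $u\le h$ on $A$. For such a pair, define
\[
 \gamma_{u,A}(y)=\begin{cases}u(y),&y\in A,\\ h(y),&y\notin A.\end{cases}
\]

\begin{lemma}\label{lem:glue}
For each $x\in X$, the maps $\gamma_{u,A}$ with $(u,A)$ admissible at $x$ form a directed subset of $[X\to L]$ with supremum $h$.
\end{lemma}
\begin{proof}
Since $u\le h$ on $A$, we have $\gamma_{u,A}\le h$, and for open $O\subseteq L$
\[
 \gamma_{u,A}^{-1}(O)=\bigl(u^{-1}(O)\cap h^{-1}(O)\bigr)\cup\bigl(h^{-1}(O)\setminus A\bigr).
\]
Thus $\gamma_{u,A}$ is continuous.

As $[X\to L]$ is continuous, the maps $u\ll h_x$ form a directed set with supremum $h_x$. By Lemma~\ref{lem:cap}, each of them occurs in an admissible pair. A pair stays admissible when $A$ is shrunk within $\cA(x)$. So, given admissible pairs $(u_1,A_1)$ and $(u_2,A_2)$, there is an admissible $(u,A)$ with $u\ge u_1,u_2$ and $A\subseteq A_1\cap A_2$. On $A$ we have $\gamma_{u_i,A_i}=u_i\le u=\gamma_{u,A}$. Outside $A$ we have $\gamma_{u_i,A_i}\le h=\gamma_{u,A}$. Hence the family is directed.

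If $y\le x$, then $y$ belongs to every $A\in\cA(x)$, so the supremum at $y$ is $\sup_{u\ll h_x}u(y)=h_x(y)=h(y)$. If $y\nleq x$, some admissible pair has $y\notin A$, and then $\gamma_{u,A}(y)=h(y)$.
\end{proof}

\begin{theorem}\label{thm:palette}
Let $X$ be stably compact and let $L$ be a domain such that $[X\to L]$ is continuous. Then $g\ll h$ in $[X\to L]$ if and only if there is a palette for $(g,h)$. The Isbell and Scott topologies on $[X\to L]$ agree.
\end{theorem}
\begin{proof}
Let $g\ll h$ and $x\in X$. Lemma~\ref{lem:glue} gives a pair $(u,A)$, admissible at $x$, with $g\le\gamma_{u,A}$. Thus $g\le u$ on the patch neighborhood $A$ of $x$. By Lemma~\ref{lem:cap}, $u$ is separated from $h$ at $x$, and therefore so is $g$. Since the patch topology is regular, the neighborhood witnessing this can be chosen patch-closed, and it is then compact. Finitely many of these neighborhoods cover $X$, and they give a palette.

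Conversely, let $(K_i,b_i)_i$ be a palette for $(g,h)$. Then
\begin{equation}\label{eq:nbhd}
 h\in\bigcap_i\langle K_i,\Up b_i\rangle\subseteq\up g.
\end{equation}
The middle set is Isbell-open, hence Scott-open, so $g\ll h$.

Finally, a Scott-open set containing $h$ contains some $g\ll h$. By \eqref{eq:nbhd}, it contains an Isbell neighborhood of $h$.
\end{proof}

\subsection{The classification theorem}

We can now answer the question of Section~1.1.

\begin{theorem}\label{thm:compact}
For a Lawson-compact domain $D$, the following are equivalent:
\begin{enumerate}
\item $[D\to D]$ is continuous;
\item $D$ is an FS-domain;
\item $[D\to D]$ is an FS-domain.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Apply Theorem~\ref{thm:palette} with $X=\Sigma D$, $L=D$ and $h=\id_D$. Each $g\ll\id_D$ has a palette $(K_i,b_i)_i$, and the finite set of the $b_i$ separates $g$ from the identity. These maps $g$ form a directed set with supremum $\id_D$.

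(ii)$\Rightarrow$(iii) is Theorem~\ref{thm:jung}(ii), and (iii)$\Rightarrow$(i) holds because FS-domains are continuous.
\end{proof}

For the countably based case we have to exclude the L-domains that are not Lawson-compact. The following counting argument is of the kind used by Smyth and Jung \cite{Smyth,Jung88}; we include it for completeness.

\begin{lemma}\label{lem:count}
If $D$ is an L-domain and $[D\to D]$ is a countably based domain, then $D$ is Lawson-compact.
\end{lemma}
\begin{proof}
Let $a_1\ll b_1$ and $a_2\ll b_2$. Put $K=\up b_1\cap\up b_2$ and $W=\Up a_1\cap\Up a_2$, so that $K\subseteq W$. For $x\ge a_1,a_2$, let $j(x)$ be the join of $a_1$ and $a_2$ in $\dn x$. If $a_1,a_2\le x\le y$, then $j(y)\le j(x)\le x$, and hence $j(x)=j(y)$. Every $x\in W$ lies in $\Up y$ for some $y\in W$, so $j$ is locally constant on $W$. Since $K\subseteq\up j(K)\subseteq\up a_1\cap\up a_2$, it suffices by Lemma~\ref{lem:facts}(i) to show that $j(K)$ is finite.

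Suppose it is infinite, and choose $y_0,y_1\in K$ with $j(y_0)\ne j(y_1)$. For $S\subseteq j(K)$, define
\[
 f_S(x)=\begin{cases}
 y_1,&x\in W,\ j(x)\in S,\\
 y_0,&x\in W,\ j(x)\notin S,\\
 b_i,&x\in\Up a_i\setminus W\quad(i=1,2),\\
 \bot,&\text{otherwise}.
 \end{cases}
\]
Each $x$ has a neighborhood on which $f_S\ge f_S(x)$, so $f_S$ is continuous. Also $a_i\ll b_i\le f_S(b_i)$. Hence a fixed countable basis of $[D\to D]$ contains some $g_S\le f_S$ with $g_S(b_i)\ge a_i$ for $i=1,2$.

For $x\in K$ we have $a_1,a_2\le g_S(x)\le f_S(x)$, so $j(g_S(x))=j(f_S(x))$. Thus $j(x)\in S$ if and only if $j(g_S(x))=j(y_1)$. It follows that $S\mapsto g_S$ is injective. This is impossible, since $j(K)$ has uncountably many subsets.
\end{proof}

\begin{theorem}\label{thm:main}
For a pointed dcpo $D$, the following are equivalent:
\begin{enumerate}
\item $[D\to D]$ is continuous;
\item $D$ is an FS-domain or an L-domain;
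\item $D$ lies in a Cartesian closed full subcategory of pointed domains.
\end{enumerate}
Moreover, $[D\to D]$ is a countably based domain if and only if $D$ is a countably based FS-domain.
\end{theorem}
\begin{proof}
Constant maps and evaluation at $\bot$ exhibit $D$ as a retract of $[D\to D]$. So (i) makes $D$ a domain. By Theorem~\ref{thm:jung}(i), it is an L-domain or Lawson-compact, and in the second case it is an FS-domain by Theorem~\ref{thm:compact}. This proves (i)$\Rightarrow$(ii). Theorem~\ref{thm:jung}(ii) gives (ii)$\Rightarrow$(iii). Exponentials in a Cartesian closed full subcategory of dcpos are isomorphic to function spaces \cite[Lemma~1.21]{Jung88}, which gives (iii)$\Rightarrow$(i).

If $[D\to D]$ is a countably based domain, then so is its retract $D$. By Theorem~\ref{thm:jung}(i) and Lemma~\ref{lem:count}, $D$ is Lawson-compact. Hence it is an FS-domain. The converse is part of Theorem~\ref{thm:jung}(ii).
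\end{proof}

In particular, continuity of the single function space $[D\to D]$ over a pointed dcpo implies continuity at all finite types over $D$. Since algebraic FS-domains are bifinite \cite[Section~4.2]{AJ}, Theorem~\ref{thm:main} contains the algebraic theorems of Smyth and Jung.

\section{Dcpos for which the Isbell and Scott topologies agree}

We now allow every core compact source and do not assume that the target is continuous. Step functions are then no longer available as approximants. We replace them by the least solutions of countable systems of finite refinements.

\subsection{Stably compact semilattices and finite refinements}

A \emph{stably compact semilattice} is a nonempty stably compact space $Y$ whose order has binary meets, such that the meet map $Y\times Y\to Y$ is continuous. Fix such a space $Y$ in this subsection. For $V,V'\subseteq Y$, write $V\wedge V'=\{p\wedge q:p\in V,\ q\in V'\}$.

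\begin{lemma}\label{lem:inf}
If $V\subseteq Y$ is compact saturated and $F\subseteq V$ is filtered, then $\inf F$ exists and belongs to $V$. Consequently, every nonempty subset of $Y$ has an infimum.
\end{lemma}
\begin{proof}
Consider the patch-closed sets $V$, $\dn p$ for $p\in F$, and $\up a$ for $a$ a lower bound of $F$. Any finitely many of them contain a common element of $F$. So all of them have a common point, and this point is $\inf F$. For the last assertion, take $V=Y$ and let $F$ be the set of finite meets of the given subset.
\end{proof}

Let $X$ be a space, and let $\cR$ be a set of pairs $(U,V)$ with $U\subseteq X$ open and $V\subseteq Y$ compact saturated. A function $f:X\to Y$, continuous or not, \emph{obeys} $\cR$ if $f(U)\subseteq V$ for all $(U,V)\in\cR$. Put
\[
 R_x=\bigcap\{V:(U,V)\in\cR,\ x\in U\},
\]
where the empty intersection is $Y$.

\begin{lemma}\label{lem:least}
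Suppose that every $R_x$ is nonempty and closed under binary meets. Then $R_x$ has a least element $k(x)$, and the function $k$ is continuous and obeys $\cR$. Moreover, for each $x\in X$ and each open $O\ni k(x)$, there are a finite $\cT\subseteq\cR$ and an open $N\ni x$ such that every function obeying $\cT$ maps $N$ into $O$.
\end{lemma}
\begin{proof}
The set $R_x$ is compact saturated and filtered, so it has a least element by Lemma~\ref{lem:inf}. Clearly $k$ obeys $\cR$. If $k(x)\in O$, then $R_x\subseteq O$. Since $Y\setminus O$ is patch-compact, there are finitely many $(U_i,V_i)\in\cR$ with $x\in U_i$ and $\bigcap_iV_i\subseteq O$. Let $\cT$ consist of these pairs and put $N=\bigcap_iU_i$. This proves the last assertion. Applied to $k$ itself, it shows that $k$ is continuous.
\end{proof}

Now let $X$ be locally compact and fix $h\in[X\to Y]$.

\begin{definition}
A \emph{constraint} is a pair $(K,V)$ with $K\subseteq X$ compact, $V\subseteq Y$ compact saturated, and $h(K)\subseteq\intr V$. A function $f:X\to Y$ \emph{satisfies} it if $f(K)\subseteq V$. A \emph{refinement} of $(K,V)$ is a finite set of constraints $(K_i,V_i)$ such that
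\[
 K\subseteq\bigcup_i\intr K_i,\qquad V_i\wedge V_i\subseteq V\quad\text{for all }i.
\]
\end{definition}

By local compactness of $X$ and $Y$, for each $x\in X$ and each open $O\ni h(x)$ there is a constraint $(K,V)$ with $x\in\intr K$ and $V\subseteq O$. It follows that every constraint $(K,V)$ has a refinement. Indeed, for $x\in K$, continuity of the meet gives an open $O_x\ni h(x)$ with $O_x\wedge O_x\subseteq V$. Choose a constraint $(K_x,V_x)$ with $x\in\intr K_x$ and $V_x\subseteq O_x$, and pass to a finite subcover of $K$.

Fix one refinement of each constraint. A \emph{system} is a countable set $\cS$ of constraints that contains the chosen refinement of each of its members. Every constraint belongs to a system, and the union of two systems is a system.

\begin{lemma}\label{lem:system}
For a system $\cS$, the set $\cR=\{(\intr K,V):(K,V)\in\cS\}$ satisfies the hypothesis of Lemma~\ref{lem:least}. The resulting maps $k_\cS$ form a directed family with supremum $h$.
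\end{lemma}
\begin{proof}
We have $h(x)\in R_x$. Let $p,q\in R_x$, and let $(K,V)\in\cS$ with $x\in\intr K$. Some member $(K_i,V_i)$ of the chosen refinement has $x\in\intr K_i$. Then $p,q\in V_i$, so $p\wedge q\in V$. Hence $p\wedge q\in R_x$.

We have $k_\cS\le h$, and $k_\cS$ increases with $\cS$, so the family is directed. Given an open $O\ni h(x)$, take a system $\cS$ containing a constraint $(K,V)$ with $x\in\intr K$ and $V\subseteq O$. Then $k_\cS(x)\in O$. So the supremum at $x$ lies in every neighborhood of $h(x)$, and it therefore equals $h(x)$.
\end{proof}

\begin{proposition}\label{prop:suff}
If $X$ is core compact and $Y$ is a stably compact semilattice, then the Isbell and Scott topologies on $[X\to Y]$ agree.
\end{proposition}
\begin{proof}
Passing to the sobrification, we may assume that $X$ is locally compact. Let $\cU$ be Scott-open and $h\in\cU$. By Lemma~\ref{lem:system}, there is a system $\cS$ such that $k=k_\cS$ belongs to $\cU$. Write $\cS$ as the union of finite sets $\cS_0\subseteq\cS_1\subseteq\cdots$, where $\cS_{n+1}$ contains the chosen refinements of all members of $\cS_n$. By the definition of a refinement,
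\begin{equation}\label{eq:meet}
 f,f'\text{ satisfy }\cS_{n+1}\quad\Longrightarrow\quad f\wedge f'\text{ satisfies }\cS_n.
\end{equation}
The sets $\cN_n=\bigcap_{(K,V)\in\cS_n}\langle K,\intr V\rangle$ are Isbell neighborhoods of $h$. We show that one of them is contained in $\cU$.

Suppose not, and choose $g_n\in\cN_n\setminus\cU$ for each $n$. Define functions, not necessarily continuous, by
\[
 t_n(x)=\inf_{i>n}g_i(x),\qquad u_n(x)=t_n(x)\wedge k(x).
\]
For $m>n$, the map $g_{n+1}\wedge\cdots\wedge g_m$ satisfies $\cS_n$; this follows from \eqref{eq:meet} by downward induction on $n$, starting at $n=m-1$. By Lemma~\ref{lem:inf}, $t_n$ satisfies $\cS_n$ as well. Lemma~\ref{lem:least} therefore gives:
\begin{quote}
$(*)$\ For each $x\in X$ and each open $O\ni k(x)$, there is an open $N\ni x$ such that $k(N)\subseteq O$ and $t_m(N)\subseteq O$ for all sufficiently large $m$.
\end{quote}

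We claim that $u_n$ is continuous. Let $O$ be an open neighborhood of $u_n(x)=t_n(x)\wedge k(x)\wedge k(x)$. Choose open sets $O_1\ni t_n(x)$ and $O_2\ni k(x)$ with $O_1\wedge O_2\wedge O_2\subseteq O$. By $(*)$, there are an open $N\ni x$ and $m>n$ such that $k$ and $t_m$ map $N$ into $O_2$. The map $w=g_{n+1}\wedge\cdots\wedge g_m$ is continuous, and $w(x)\in O_1$ because $w(x)\ge t_n(x)$. Since $u_n=w\wedge t_m\wedge k$, it maps the neighborhood $N\cap w^{-1}(O_1)$ of $x$ into $O$. This proves the claim.

The sequence $(u_n)$ is increasing and bounded by $k$. Given an open $O\ni k(x)$, choose an open $O'\ni k(x)$ with $O'\wedge O'\subseteq O$. By $(*)$, for large $n$ we have $t_n(x)\in O'$ and hence $u_n(x)\in O$. Thus $\sup_nu_n=k\in\cU$, and some $u_n$ belongs to $\cU$. But $u_n\le g_{n+1}$, so $g_{n+1}\in\cU$, a contradiction.
\end{proof}

When $X$ is a point, Proposition~\ref{prop:suff} recovers the classical fact that the topology of a stably compact semilattice is its Scott topology; compare \cite[Section~VII-4]{CLD}.

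\subsection{Two families of test spaces}

In this subsection $P$ is an arbitrary dcpo. Both obstructions are nets that converge in the Isbell topology, but whose members vary on independent coordinates and so have few common lower bounds. Independent coordinates are used for a similar purpose in \cite[Section~4.2]{LL}.

\begin{lemma}\label{lem:mc}
If the Isbell and Scott topologies on $[X\to P]$ agree for every compact Hausdorff space $X$, then $P$ is meet-continuous.
\end{lemma}
\begin{proof}
Otherwise there are a directed set $E$, a point $p\le\sup E$ and an open $U\ni p$ with $U\cap\dn p\cap\dn E=\varnothing$. Let $X$ be the Cantor cube $\{0,1\}^E$. For $e\in E$, let $g_e(x)=p$ if $x_e=0$, and $g_e(x)=e$ if $x_e=1$. Every open set containing $p$ contains $g_e(X)$ for all sufficiently large $e$. Hence the net $(g_e)$ converges in the Isbell topology to the constant map $h$ with value $p$.

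Put $\cW=\langle X,U\rangle$. A map $g\in\cW$ lies below at most one $g_e$. Indeed, if $g\le g_e,g_{e'}$ with $e\ne e'$, then a point $x$ with $x_e=0$ and $x_{e'}=1$ gives $g(x)\in U\cap\dn p\cap\dn e'$. Consider the lower set
\[
 \cC=\bigl([X\to P]\setminus\cW\bigr)\cup\bigcup_{e\in E}\dn g_e.
\]
If a directed subset of $\cC$ has its supremum in $\cW$, then it has a member $g\in\cW$. All members above $g$ lie below one and the same $g_e$, and so does the supremum. Thus $\cC$ is Scott-closed. It contains every $g_e$. It does not contain $h$, since $h\in\cW$ and $p\notin\dn E$. So $\cC$ is not Isbell-closed, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bc}
Suppose that the Isbell and Scott topologies on $[X\to P]$ agree for every algebraic domain $X$. Then, for every nonempty $B\subseteq P$, the closed set $B^{\ell}$ of lower bounds of $B$ is irreducible. In particular, if $\Sigma P$ is sober, then $P$ is bounded complete.
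\end{lemma}
\begin{proof}
Suppose that $B^\ell$ is not irreducible. Then there are $r\in\{0,2\}$, open sets $U_l$ and points $a_l\in U_l\cap B^\ell$, for $1\le l\le r$, such that no point of $B^\ell$ lies in all the $U_l$. The case $r=0$ is the case $B^\ell=\varnothing$. The set $B$ has no least element, so we may fix $t,t'\in B$ with $t\nleq t'$.

Let $\kappa=\max\{|B|,\aleph_0\}$. Take a set $J$ with $|J|>\kappa$, and let $\Phi$ be the directed set of its finite subsets. Put
\[
 X=\{l:1\le l\le r\}\sqcup(J\times B^\Phi),
\]
where the only strict inequalities are $l<(j,\sigma)$. This is an algebraic domain whose open sets are the upper sets. For $F\in\Phi$, define monotone maps $h,g_F:X\to P$ by
\[
 h(l)=g_F(l)=a_l,\qquad h(j,\sigma)=t,\qquad
 g_F(j,\sigma)=\begin{cases}t,&j\in F,\\ \sigma(F),&j\notin F.\end{cases}
\]
The net $(g_F)$ converges to $h$ in the Isbell topology. To see this, let $h^{-1}(O)\in\cH$ with $\cH$ Scott-open in $\OO(X)$. Then $\up G\in\cH$ for some finite $G\subseteq h^{-1}(O)$. For all large $F$, the map $g_F$ agrees with $h$ on $G$, so $g_F^{-1}(O)\supseteq\up G$.

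Call $\cE\subseteq\Phi$ \emph{small} if $|\cE|\le\kappa$; in that case $\bigcup\cE\ne J$. Let $C(\cE)$ be the Scott closure of $\{g_F:F\in\cE\}$. Since evaluation is Scott-continuous,
\begin{equation}\label{eq:bound}
 g\in C(\cE),\quad j\notin\textstyle\bigcup\cE,\quad \sigma\text{ has constant value $c$ on }\cE\quad\Longrightarrow\quad g(j,\sigma)\le c.
\end{equation}
Let $\cW$ be the Scott-open set $\{g:g(l)\in U_l\text{ for }1\le l\le r\}$, and consider the lower set
\[
 \cC=\bigl([X\to P]\setminus\cW\bigr)\cup\bigcup_{\cE\text{ small}}C(\cE).
\]
It contains every $g_F$. It does not contain $h$, because $h\in\cW$ and \eqref{eq:bound} applies with $\sigma$ constantly $t'$. To reach a contradiction, it remains to show that $\cC$ is Scott-closed.

Let $g\in\cW$. There is no family $(\cE_c)_{c\in B}$ of pairwise disjoint small sets with $g\in C(\cE_c)$ for all $c$. Otherwise, choose $j$ outside every $\bigcup\cE_c$, and choose $\sigma$ with value $c$ on each $\cE_c$. By \eqref{eq:bound}, $g(j,\sigma)\in B^\ell$. But $g(j,\sigma)\ge g(l)$, so this point also lies in every $U_l$, which is impossible.

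Take a maximal family of pairwise disjoint small sets $\cE$ with $g\in C(\cE)$. It has fewer than $|B|$ members, so its union $\cE_g$ is small. Suppose that $g\le g'\in C(\cE')$ with $\cE'$ small. By maximality, $g\notin C(\cE'\setminus\cE_g)$, and hence $g'\notin C(\cE'\setminus\cE_g)$. Since $C(\cE')\subseteq C(\cE_g)\cup C(\cE'\setminus\cE_g)$, we get $g'\in C(\cE_g)$. Thus $\cC\cap\up g\subseteq C(\cE_g)$.

Now a directed subset of $\cC$ with supremum in $\cW$ has a member $g\in\cW$. Its members above $g$ lie in $C(\cE_g)$, and so does its supremum. Hence $\cC$ is Scott-closed, as required.

If $\Sigma P$ is sober, the irreducible closed set $B^\ell$ is a principal ideal, so $\inf B$ exists.
\end{proof}

\subsection{A solution for locally compact sober dcpos}

\begin{theorem}\label{thm:isbell}
For a dcpo $P$ whose Scott space is locally compact and sober, the following are equivalent:
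\begin{enumerate}
\item the Isbell and Scott topologies on $[X\to P]$ agree for every core compact space $X$;
\item they agree whenever $X$ is a compact Hausdorff space or an algebraic domain;
\item $P$ is bounded complete and meet-continuous;
\item $\Sigma P$ is a stably compact semilattice.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Lemmas~\ref{lem:mc} and~\ref{lem:bc}. Assume (iii). Then $P$ is pointed, hence compact, and each $\up p\cap\up q$ is empty or a principal filter. By Lemma~\ref{lem:facts}(iii), $\Sigma P$ is stably compact. The meet is Scott-continuous, so it is continuous on $\Sigma P\times\Sigma P$ by Lemma~\ref{lem:facts}(ii). This proves (iv). Finally, (iv)$\Rightarrow$(i) is Proposition~\ref{prop:suff}.
\end{proof}

Quasicontinuous domains are locally compact and sober, and they are continuous exactly when they are meet-continuous \cite[Section~III-3]{CLD}. So a quasicontinuous domain satisfies (i) if and only if it is a bounded complete domain. Outside the quasicontinuous case there are further solutions.

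\begin{corollary}\label{cor:Z}
There is a complete lattice $Z$ that is not continuous, has a locally compact sober Scott space, and satisfies the conditions of Theorem~\ref{thm:isbell}.
\end{corollary}
\begin{proof}
Let $Z$ be the space constructed in \cite[Section~4]{LL}, following Lawson's example and its presentation in \cite{GL}. It is shown there that $Z$ is a patch-closed subspace of a product of $\Sigma[0,\infty]$ and finite lattices, that it has a greatest element and a continuous binary meet, and that it is not a C-space. The last statement means that some point $x$ has an open neighborhood $U$ with $x\notin\intr\up y$ for all $y\in U$.

Thus $Z$ is a stably compact semilattice. It is a complete lattice by Lemma~\ref{lem:inf}, and its topology is the Scott topology by Proposition~\ref{prop:suff}. It is not continuous, since the Scott space of a domain is a C-space.
\end{proof}

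\section{A Cartesian closed category of locally compact dcpos which are not all domains}

Let $\mathbf{CS}$ be the category of meet-continuous complete lattices with locally compact sober Scott space, with Scott-continuous maps as morphisms. Its objects are stably compact semilattices by Theorem~\ref{thm:isbell}. Fix objects $X$ and $Y$. For $U\subseteq X$ open and $V\subseteq Y$ compact saturated, put
\[
 M(U,V)=\{g\in[X\to Y]:g(U)\subseteq V\}.
\]

\begin{lemma}\label{lem:compactM}
Every finite intersection of sets $M(U,V)$ is compact in the Isbell topology.
\end{lemma}
\begin{proof}
Let $\uf$ be an ultrafilter on $[X\to Y]$, and let $\cR=\{(U,V):M(U,V)\in\uf\}$. It suffices to show that $\uf$ converges to a map obeying $\cR$.

We check the hypothesis of Lemma~\ref{lem:least}. If $(U,V)\in\cR$ and $x\in U$, then $V$ is nonempty. So $R_x$ contains the greatest element of $Y$. Suppose that $p,q\in R_x$, but $p\wedge q\notin V$ for some $(U,V)\in\cR$ with $x\in U$. The set
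\[
 T=\{(p',q')\in Y\times Y:v\le p'\text{ and }v\le q'\text{ for some }v\in V\}
\]
is patch-closed, being the projection of a patch-closed subset of $Y^3$. It does not meet $\dn p\times\dn q$. By Lemma~\ref{lem:A} and patch compactness, it does not meet $A\times B$ for some $A\in\cA(p)$ and $B\in\cA(q)$. Choose compact saturated sets $Q\supseteq Y\setminus A$ and $Q'\supseteq Y\setminus B$ with $p\notin Q$ and $q\notin Q'$. Choose also an open $U'\ni x$ with $U'\wedge U'\subseteq U$.

Since $p,q\in R_x$, neither $M(U',Q)$ nor $M(U',Q')$ belongs to $\uf$. Hence some $g\in M(U,V)$ lies outside both sets. There are then $y,y'\in U'$ with $g(y)\in A$ and $g(y')\in B$. But $g(y\wedge y')$ belongs to $V$ and lies below $g(y)$ and $g(y')$. So $T$ meets $A\times B$, a contradiction. Thus $R_x$ is closed under binary meets.

Lemma~\ref{lem:least} now gives a continuous map $k$ obeying $\cR$. Let $k\in\langle K,O\rangle$. The same lemma and the compactness of $K$ give a finite $\cT\subseteq\cR$ such that every map obeying $\cT$ sends $K$ into $O$. The continuous maps obeying $\cT$ form a member of $\uf$, so $\langle K,O\rangle\in\uf$. Hence $\uf$ converges to $k$.
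\end{proof}

\begin{theorem}\label{thm:ccc}
The category $\mathbf{CS}$ is Cartesian closed and contains an object that is not continuous.
\end{theorem}
\begin{proof}
It contains the one-point lattice, and it is closed under binary products by Lemma~\ref{lem:facts}(ii). For objects $X$ and $Y$, the dcpo $[X\to Y]$ is a complete lattice with pointwise suprema and pointwise binary meets. It is therefore meet-continuous. By Proposition~\ref{prop:suff}, its Scott topology is generated by the sets $\langle K,O\rangle$.

Let $h\in\langle K,O\rangle$. By local compactness, choose a compact saturated $V\subseteq O$ with $h(K)\subseteq\intr V$, and then a compact $K'\subseteq h^{-1}(\intr V)$ with $K\subseteq\intr K'$. We have
\[
 h\in\langle K',\intr V\rangle\subseteq M(\intr K',V)\subseteq\langle K,O\rangle.
\]
Taking finite intersections and applying Lemma~\ref{lem:compactM}, we see that $[X\to Y]$ is locally compact. It is sober by Lemma~\ref{lem:facts}(ii). So $\mathbf{CS}$ is closed under function spaces. It contains the lattice $Z$ of Corollary~\ref{cor:Z}.
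\end{proof}

Every dcpo built from $Z$ by binary products and function spaces is thus locally compact and sober. None of them is continuous, since each has $Z$ as a retract. Hence the continuity hypothesis in Theorem~\ref{thm:main} cannot be replaced by local compactness and sobriety, even when these are assumed at all finite types.

\end{document}
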